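\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{litnote}[equation]{Literature Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\Cl}{\mathit{C\ell}}
\newcommand{\Spin}{\mathrm{Spin}}
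\newcommand{\FI}{\mathrm{F2I}}
\newcommand{\ABS}{\mathrm{ABS}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Unst}{\mathrm{Unst}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bT}{\overline{\mathbb T}{}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Trivializing weak topological phases with interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homotopical free-to-interacting map predicts which translation-invariant free fermion phases are destroyed by interactions. The prediction depends on an ansatz relating lattice models to invertible field theories. We prove, without this ansatz, that the predicted instabilities all occur. In every dimension and every Altland--Zirnbauer class, each phase in the kernel of the map is trivialized by a symmetric, translation-invariant evolution with exponentially decaying interactions. In particular, sixteen copies of the three-dimensional class DIII superconductor are trivial on the lattice. We give the kernel in closed form and prove a version for finite unitary symmetry groups. We do not prove the converse, that all phases outside the kernel remain nontrivial.
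\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Free fermion phases are classified by $K$-theory, but some of the distinctions that $K$-theory makes disappear when the fermions interact. Fidkowski--Kitaev~\cite{FK10} showed this by trivializing eight time-reversal symmetric Majorana chains. Physical arguments suggest many higher-dimensional analogues, the best known being the reduction $\Z\to\Z_{16}$ for three-dimensional superconductors in class DIII~\cite{FCV13,WS14,Kit15}. Freed--Hopkins~\cite{FH21} organized these reductions into a homomorphism from $K$-theory to the Anderson dual of bordism.

Antol\'in Camarena--Debray--Krulewski--Pacheco-Tallaj--Sheinbaum--Stehouwer~\cite{Weak} extended that homomorphism to \emph{weak} phases, where the translation group $\Z^d$ is part of the symmetry. For a real Altland--Zirnbauer class $s$ their map is
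\[
\FI_{\mathit{weak}}\colon \KR^{s-2}(\bT^d)\cong\KO^{d+s-2}(\mathbf T^d)\longrightarrow\mho^{d+2}_{H(s)}(\mathbf T^d),
\]
with $\bT^d$ the Brillouin torus and $\mathbf T^d$ the spatial torus. The two complex classes are similar. They compute the map for $d\le3$ and interpret its kernel as the group of phases that are unstable to interactions. This interpretation rests on the ansatz that interacting phases are classified by invertible field theories.

We treat all $d$, and we prove the instability directly on the lattice.

\begin{theorem}\label{main}
Fix any dimension $d\ge0$ and any of the ten Altland--Zirnbauer classes.
\begin{enumerate}
\item The map $\FI_{\mathit{weak}}$ is injective in classes A, AI, AII, C and D. In the other five classes,
\[
\ker\FI_{\mathit{weak}}=\bigoplus_k\bigl(N_s(k)\,\Z\bigr)^{\oplus\binom dk},
\]
where $k\le d$ runs over the dimensions in Table~\ref{tab}. In every class the image is a direct summand of the target.
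\item If the difference of two gapped free fermion systems lies in $\ker\FI_{\mathit{weak}}$, then, after adding atomic ancillas, their ground states are related by an evolution with exponentially decaying interactions. The generator is invariant under the internal symmetry and under all of $\Z^d$, and the ancillas return to their initial product state.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{lrccccc}
\toprule
Class & $s$ & $(\K,\epsilon)$ & $k$ & $N_s(k)$ & $k$ & $N_s(k)$\\
\midrule
BDI & $1$ & $(\R,+1)$ & $8j+1$ & $2^{4j+3}$ & $8j+5$ & $2^{4j+4}$\\
DIII & $-1$ & $(\R,-1)$ & $8j+3$ & $2^{4j+4}$ & $8j+7$ & $2^{4j+5}$\\
CII & $-3$ & $(\HH,+1)$ & $8j+1$ & $2^{4j+1}$ & $8j+5$ & $2^{4j+4}$\\
CI & $3$ & $(\HH,-1)$ & $8j+3$ & $2^{4j+2}$ & $8j+7$ & $2^{4j+5}$\\
AIII & $1$ & $(\C,+1)$ & $2j+1$ & $2^{j+2}$ & & \\
\bottomrule
\end{tabular}
\medskip
\caption{The five chiral classes, the dimensions $k$ in which their strong phases form a group $\Z$, and the integers $N_s(k)$. Here $j\ge0$.}\label{tab}
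\end{table}

Part (2), made precise in Definition~\ref{equiv}, is our main contribution. We single out three consequences of the construction behind it.
\begin{itemize}
\item In dimension three, $16$ copies of the generating strong phase in class DIII are trivial, as are $8$ copies in class AIII and $4$ copies in class CI.
\item Every instability predicted by the tables of~\cite[\S3]{Weak} occurs, with no enlargement of the unit cell.
\item The analogue of (2) holds for any finite unitary symmetry group when $d\le6$, and for $2$-groups in all dimensions (Theorem~\ref{finite}).
\end{itemize}
We are not aware of an earlier rigorous lattice proof of the three-dimensional reductions.

The physical mechanism is not new. Kitaev~\cite{Kit15}, You--Xu~\cite{YX14} and Morimoto--Furusaki--Mudry~\cite{MFM15} couple the fermions to a sphere of symmetry-breaking masses and argue that the resulting sigma model has a trivial disordered phase when the sphere has dimension at least $d+2$. The integers in Table~\ref{tab} were predicted this way in~\cite{MFM15}; see also~\cite{QKS16}. The unproved step in these arguments is the existence and triviality of the disordered phase.

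We replace that step by an exact construction. We begin with group-valued spins in a uniform superposition, as in the models of~\cite{CGLW13,CLV14}. Each spin configuration determines a slowly varying mass field, and we use that field to deform the fermions. This leaves the spins with a configuration-dependent Berry phase. We show that the Berry phase has a real logarithm which is a sum of symmetric quasi-local terms, so a second evolution removes it. The construction uses $d+3$ masses: $d+1$ to interpolate between the spins, one to define logarithms, and one to compare different logarithms. This is exactly the number that the kernel of $\FI_{\mathit{weak}}$ provides.

Part (1) overlaps with work of Debray--Krulewski--Stehouwer~\cite{DKS26}. They compute images of strong free-to-interacting maps in all dimensions for the symmetry types of the Bott spiral, which include BDI, DIII and AIII. They also state splittings of the $\mathrm{Pin}^{\tilde c\pm}$ and $\mathrm{Pin}^{h\pm}$ bordism spectra. Their physical conclusions assume the field theory ansatz. We include a short proof of (1) because (2) needs the exact kernel in all ten classes.

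One would also like to know that nothing outside the kernel can be trivialized. We do not prove this; see \S\ref{open}.

\subsection*{Outline}
In \S\ref{s1} we define free phases and their interacting deformations. The lattice construction, which applies to any compact symmetry group, is in \S\ref{s2}. We compute the kernel in \S\ref{s3} and combine the two in \S\ref{s4}. Appendix~\ref{app} supplies the values of the twisted Atiyah--Bott--Shapiro maps that we need.

\section{Free phases and interacting deformations}\label{s1}

\subsection{Fermionic symmetry groups}
Let $G$ be a compact Lie group with a homomorphism $\phi\colon G\to\{\pm1\}$, which marks the time-reversing elements, and a central element $(-1)^F\in\ker\phi$ of order two. A \emph{one-particle space} is a finite-dimensional real orthogonal representation $V$ of $G$ on which $(-1)^F$ acts as $-1$.

In the tenfold way, $G$ is the group of homogeneous unit elements of a super division algebra $D_s$, and $V$ is required to be a $D_s$-module. We label the classes as in~\cite[Table 1]{Weak}. Thus $D_s=\Cl_s$ for $|s|\le3$, with generators squaring to the sign of $s$, and $D_4=\HH$. The complex classes have $D_0=\C$ and $D_1=\C\otimes\Cl_1$.

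In the five \emph{chiral} classes, $D_s=\K\oplus\K T$, where $\K$ is the even part and $T$ is an odd element commuting with $\K$, with $T^2=\epsilon$. The pairs $(\K,\epsilon)$ are listed in Table~\ref{tab}.

\subsection{The $K$-theory classification}
A \emph{system} is a finite-range, translation-invariant, invertible, skew-adjoint operator $\Xi$ on $\ell^2(\Z^d;V)$ with $\gamma\Xi\gamma^{-1}=\phi(\gamma)\Xi$ for all $\gamma\in G$. It is \emph{atomic} if its range is zero.

The group $\Free^d$ of free phases is the Karoubi group of pairs of systems on a common $V$. Addition is direct sum, and $-[\Xi_0,\Xi_1]=[\Xi_1,\Xi_0]$. The class $[\Xi_0,\Xi_1]$ vanishes exactly when $\Xi_0\oplus\Xi'$ and $\Xi_1\oplus\Xi'$ are joined by a path of systems for some $\Xi'$~\cite[\S III.4]{Kar78}. Our restriction to finite range and to trivial Bloch bundles does not change this group, since finite-range operators are dense and every bundle is a summand of a trivial one. In the tenfold way, $\Free^d$ is $\KR^{s-2}(\bT^d)$ or its complex analogue~\cite[\S1.2]{Weak}.

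Every system has an inverse. On $V\oplus(V\otimes\phi)$, the path
\begin{equation}\label{inverse}
\cos t\begin{pmatrix}\Xi&0\\0&-\Xi\end{pmatrix}+\sin t\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad 0\le t\le\pi/2,
\end{equation}
ends at an atomic system. It stays invertible because the two matrices anticommute.

The subgroup $\Str^k\subset\Free^k$ of \emph{strong} phases comes from the top cell of $\bT^k$. It consists of the classes supported in a small ball about a chosen fixed point of the involution. In real class $s$ it is $\KO^{k+s-2}(\pt)$. For $I\subset\{1,\dots,d\}$, let $\iota_I\colon\Free^{|I|}\to\Free^d$ stack decoupled layers parallel to $\Z^I$. The binomial formula of~\cite[\S\S2.2, 2.5]{Weak} states that
\begin{equation}\label{binomial}
\Free^d=\bigoplus_I\iota_I\Str^{|I|},\qquad \FI_{\mathit{weak}}=\bigoplus_I\FI^{|I|}_{\mathit{strong}},
\end{equation}
where $\FI^k_{\mathit{strong}}\colon\Str^k\to\mho^{k+2}_{H(s)}(\pt)$ is the map of Freed--Hopkins.

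Finally, let $R_L\Xi$ be the system obtained by regarding each cube of $L^d$ sites as one site.

\begin{lemma}\label{block}
For odd $L$, the map $R_L$ is the identity on $\Str^d$.
\end{lemma}
\begin{proof}
On Bloch bundles, $R_L$ is the pushforward along multiplication by $L$ on $\bT^d$. As $L$ is odd, this covering fixes each fixed point of the involution. It maps a small ball about such a point onto a larger ball by a dilation, and a dilation is equivariantly isotopic to the identity.
\end{proof}

\subsection{Interacting evolutions}
The fermionic observables are generated by self-adjoint elements $c_a$ with $c_ac_b+c_bc_a=2\delta_{ab}$. Here $a$ runs over the sites and an orthonormal basis of $V$. The group $G$ acts by automorphisms, which are antilinear when $\phi=-1$. For a real skew matrix $A$, put
\[
\widehat A=\tfrac18\sum_{a,b}A_{ab}[c_a,c_b],\qquad\text{so that}\qquad[\widehat A,\widehat B]=\widehat{[A,B]}.
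\]
The Hamiltonian of a system $\Xi$ is $i\widehat\Xi$. Its ground state $\omega_\Xi$ is the quasi-free state with $\omega_\Xi(c_ac_b)=\delta_{ab}+iJ_{ab}$, where $J=\Xi(-\Xi^2)^{-1/2}$. On a finite lattice this gives
\begin{equation}\label{expect}
\omega_\Xi(\widehat A)=-\tfrac i4\Tr(AJ).
\end{equation}

For a finite quotient $P$ of $G$, a \emph{$P$-spin} is the Hilbert space $\C[P]$. An element $\gamma$ acts on it by left translation, followed by complex conjugation if $\phi(\gamma)=-1$. The uniform superposition $|+\rangle$ is invariant. An \emph{ancilla state} is the product of the ground state of an atomic system with finitely many spins per site, each in the state $|+\rangle$.

An \emph{evolution} is the time-one automorphism generated by the sum of all $\Z^d$-translates of observables $\Phi_r(t)$, for $r\ge0$ and $t\in[0,1]$. We require $\Phi_r(t)$ to be even, anti-Hermitian, $G$-invariant, supported in $[-r,r]^d$ and piecewise continuous in $t$, with $\|\Phi_r(t)\|\le Ce^{-\mu r}$ for some $C,\mu>0$. The automorphism exists by the Lieb--Robinson bound~\cite{NSY18}.

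\begin{definition}\label{equiv}
For systems on the same one-particle space, write $\Xi_0\sim\Xi_1$ if there are an ancilla state $\omega'$ and an evolution $\alpha$ with
\[
(\omega_{\Xi_0}\otimes\omega')\circ\alpha=\omega_{\Xi_1}\otimes\omega'.
\]
\end{definition}

This is an equivalence relation, and it is preserved by direct sums and by stacking layers. It also yields a symmetric gapped path of quasi-local Hamiltonians. Indeed, conjugate the first Hamiltonian along the evolution and then interpolate linearly to the second. The ends of the interpolation have the same gapped ground state, so the gap stays open.

Our evolutions will be quadratic in the fermions, with coefficients that depend on the spins. Let $g$ denote a configuration of all the spins in their standard bases. Call a family of matrices $X(g)=(X(g)_{xy})_{x,y\in\Z^d}$ \emph{controlled} if $X=\sum_{r\ge0}X^{(r)}$, where
\begin{itemize}
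\item $X^{(r)}$ is translation-covariant and has range at most $r$;
\item $X^{(r)}(g)_{xy}$ depends only on the spins within distance $r$ of $x$;
\item $\|X^{(r)}(g)_{xy}\|\le Ce^{-\mu r}$.
\end{itemize}
Sums and products of controlled families are controlled. A spin configuration on a torus $(\Z/M)^d$ is a periodic configuration on $\Z^d$. For such $g$, the \emph{periodization} of $X(g)$ is its action on periodic vectors. Periodization respects sums and products.

\begin{lemma}\label{local}
Let $\Xi(\tau,g)$ be a translation-covariant family of skew operators, smooth in a parameter $\tau$ that ranges over a compact box. Suppose that the range of $\Xi$ and the norm of $\Xi^{-1}$ are bounded, and that $\Xi_{xy}$ depends only on spins within a bounded distance of $x$. Then $J=\Xi(-\Xi^2)^{-1/2}$ and its first derivatives in $\tau$ are controlled, uniformly in $\tau$. The formation of $J$ commutes with periodization.
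\end{lemma}
\begin{proof}
Choose $c>\sup\|\Xi\|$. Then $Q=1+c^{-2}\Xi^2$ satisfies $\|Q\|\le\rho$ for a constant $0<\rho<1$, and
\[
J=c^{-1}\Xi\sum_{j\ge0}\binom{2j}j4^{-j}Q^j.
\]
The $j$th term has range $O(j+1)$ and depends on spins within distance $O(j+1)$. This term and its first derivatives have norm $O((j+1)\rho^j)$. The same series converges after periodization, because the spectrum of the periodization is contained in that of the periodic operator.
\end{proof}

\begin{lemma}\label{tori}
Let $A_t(g)$ be real, skew, piecewise continuous in $t$ and uniformly controlled. Let $\theta_x(g)$ be the entries of a controlled real diagonal matrix. Suppose that
\[
A_t(\gamma g)=\gamma A_t(g)\gamma^{-1},\qquad\theta_x(\gamma g)=\phi(\gamma)\theta_x(g).
\]
On each torus, run the dynamics generated by $\widehat{A_t(g)}$, and then apply $\exp(-i\sum_x\theta_x(g))$. Suppose this always carries the ground vector of $\Xi_0$, tensored with spins in the state $|+\rangle$, to a multiple of the corresponding vector for $\Xi_1$. Then $\Xi_0\sim\Xi_1$.
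\end{lemma}
\begin{proof}
By averaging over $G$, we may assume that each $A_t^{(r)}$ and $\theta^{(r)}$ obeys the stated transformation law. The observables
\[
\tfrac18\sum_{a\text{ at }0}\ \sum_bA^{(r)}_t(g)_{ab}[c_a,c_b]\qquad\text{and}\qquad-i\theta_0^{(r)}(g)
\]
then satisfy the conditions on $\Phi_r$. The terms on $(\Z/M)^d$ obey the same bounds, and agree with these terms when $r<M/2$. By the Lieb--Robinson bound, the torus dynamics converges on local observables as $M\to\infty$. The torus ground states converge too, by Lemma~\ref{local} and Wick's rule. So the equality of states passes to the limit.
\end{proof}

We use Kato's parallel transport~\cite{Kat50}. Given a smooth path $J(t)$ of orthogonal complex structures, set
\begin{equation}\label{kato}
A=\tfrac12J\,\partial_tJ.
\end{equation}
Then $A$ is skew, anticommutes with $J$, and satisfies $[A,J]=\partial_tJ$. On a torus, the solution of $\partial_tU=\widehat AU$, $U_0=1$, therefore satisfies $U_t\widehat J(0)U_t^*=\widehat J(t)$. In particular it carries ground vectors to ground vectors.

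\begin{proposition}\label{subgroup}
Whether $\Xi_0\sim\Xi_1$ depends only on $[\Xi_0,\Xi_1]$. The classes for which it holds form a subgroup $\Unst^d\subset\Free^d$, and $\iota_I\Unst^{|I|}\subset\Unst^d$.
\end{proposition}
\begin{proof}
A path of systems may be taken piecewise linear. Its endpoints are then equivalent by \eqref{kato} and Lemmas~\ref{local} and~\ref{tori}, applied without spins. Common summands can be cancelled: if $\Xi_0\oplus\Xi'\sim\Xi_1\oplus\Xi'$, then \eqref{inverse} lets us replace $\Xi'$ by an atomic system, which we absorb into the ancilla state. Hence $[\Xi_0,\Xi_1]=0$ implies $\Xi_0\sim\Xi_1$.

If $[\Xi_0,\Xi_1]=[\Xi_0',\Xi_1']$ and $\Xi_0'\sim\Xi_1'$, then
\[
\Xi_0\oplus\Xi_1'\sim\Xi_1\oplus\Xi_0'\sim\Xi_1\oplus\Xi_1',
\]
so $\Xi_0\sim\Xi_1$. The remaining claims hold because $\sim$ is symmetric and is preserved by sums and layering.
\end{proof}

\section{The lattice construction}\label{s2}

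Let $P$ be a finite quotient of $G$, and let $E=P^{*(d+3)}$ be the join of $d+3$ copies of $P$. Concretely, take orthonormal vectors $e_{p,j}$ for $p\in P$ and $0\le j\le d+2$. Then $E$ consists of the convex combinations of these vectors that involve at most one $p$ for each $j$. The group $G$ acts on the index $p$. For $P=\{\pm1\}$, the space $E$ is $S^{d+2}$ with the antipodal action.

\begin{theorem}\label{criterion}
Let $\Xi_0$ and $\Xi_1$ be systems on $V$. Suppose there is a norm-continuous family $\Xi(t,e)$, for $(t,e)\in[0,1]\times E$, of invertible, skew, translation-invariant operators in the norm closure of the finite-range operators, such that
\begin{equation}\label{family}
\Xi(0,e)=\Xi_0,\qquad\Xi(1,e)=\Xi_1,\qquad\gamma\,\Xi(t,e)\gamma^{-1}=\phi(\gamma)\,\Xi(t,\gamma e).
\end{equation}
Then $R_L\Xi_0\sim R_L\Xi_1$ for all sufficiently large $L$.
\end{theorem}

We first simplify the family. The difference $\Xi(t,e)-(1-t)\Xi_0-t\Xi_1$ vanishes at $t=0,1$. It can therefore be uniformly approximated by $t(1-t)$ times a polynomial in $(t,e)$ with finite-range, skew, translation-invariant coefficients. Averaging over $G$ restores \eqref{family}, and a close approximation remains invertible. So we assume from now on that $\Xi(t,e)$ is polynomial and has range at most $R$. By compactness, $\|\Xi(t,e)v\|\ge2\delta\|v\|$ for some $\delta>0$.

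\subsection{Slowly varying fields}
For a field $n\colon\Z^d\to E$, define a skew operator by
\[
\Xi(t,n)_{xy}=\tfrac12\bigl(\Xi(t,n(x))_{xy}+\Xi(t,n(y))_{xy}\bigr).
\]
It equals $\Xi_0$ at $t=0$ and $\Xi_1$ at $t=1$, whatever the field. It also satisfies $\gamma\,\Xi(t,n)\gamma^{-1}=\phi(\gamma)\Xi(t,\gamma n)$.

\begin{lemma}\label{gap}
There is $\eta>0$ such that $\|\Xi(t,n)v\|\ge\delta\|v\|$ for all $t$, all $v$, and all fields $n$ with Lipschitz constant at most $\eta$.
\end{lemma}
\begin{proof}
For an integer $\ell\ge1$ and $z\in\Z^d$, let $\chi_z$ be $\ell^{-d/2}$ times the indicator function of $z+[0,\ell)^d$. Below, $C$ denotes constants independent of $\ell$, $\eta$, $t$ and $n$. We have $\sum_z\chi_z^2=1$, and $\sum_z(\chi_z(x)-\chi_z(y))^2\le C/\ell$ when $|x-y|\le R$. Cauchy--Schwarz gives
\[
\sum_z\|[\Xi(t,n),\chi_z]v\|^2\le C\ell^{-1}\|v\|^2.
\]
Comparing $n$ with the constant field $n(z)$ near the support of $\chi_z$ gives
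\[
\|\Xi(t,n)\chi_zv\|\ge(2\delta-C\eta\ell)\|\chi_zv\|.
\]
By the triangle inequality in the variable $z$,
\[
\|\Xi(t,n)v\|=\Bigl(\sum_z\|\chi_z\Xi(t,n)v\|^2\Bigr)^{1/2}\ge(2\delta-C\eta\ell-C\ell^{-1/2})\|v\|.
\]
Choose $\ell$ large and then $\eta$ small.
\end{proof}

Call such fields \emph{slow}. For a slow field the skew operator $\Xi(t,n)$ is invertible. Let $J(t,n)$ be the associated complex structure, and define $A(t,n)$ by \eqref{kato}.

\subsection{The Berry phase}
Work on a fixed torus, and choose unit ground vectors $\Omega_0$ and $\Omega_1$ for $\Xi_0$ and $\Xi_1$. For a slow periodic field $n$, let $U_t(n)$ be generated by $\widehat A(t,n)$. Then
\begin{equation}\label{z}
U_1(n)\Omega_0=z(n)\Omega_1
\end{equation}
for a unit complex number $z(n)$ depending continuously on $n$.

\begin{lemma}\label{berry}
Let $n_u$ be a smooth path of slow periodic fields. Write $J=J(t,n_u)$, $A=\frac12J\partial_tJ$ and $B=\frac12J\partial_uJ$. Then
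\[
z(n_u)^{-1}\,\partial_uz(n_u)=\frac i4\int_0^1\Tr\bigl(J[A,B]\bigr)\,dt.
\]
\end{lemma}
\begin{proof}
Put $\Omega=U_t(n_u)\Omega_0$, so that $\partial_t\Omega=\widehat A\Omega$. The vector $\Omega$ spans an eigenspace of $\widehat J$ with constant eigenvalue, and $\partial_u\widehat J=[\widehat B,\widehat J]$. Differentiating the eigenvalue equation shows that $\partial_u\Omega-\widehat B\Omega$ is a multiple of $\Omega$. Since $A$ anticommutes with $J$, \eqref{expect} gives $\langle\Omega,\partial_t\Omega\rangle=0$. Hence
\begin{align*}
\partial_t\langle\Omega,\partial_u\Omega\rangle
&=\langle\partial_t\Omega,\partial_u\Omega\rangle-\langle\partial_u\Omega,\partial_t\Omega\rangle\\
&=\langle\widehat A\Omega,\widehat B\Omega\rangle-\langle\widehat B\Omega,\widehat A\Omega\rangle
=-\langle\Omega,[\widehat A,\widehat B]\Omega\rangle=\tfrac i4\Tr(J[A,B]).
\end{align*}
Now integrate in $t$. The quantity $\langle\Omega,\partial_u\Omega\rangle$ is $0$ at $t=0$ and $z^{-1}\partial_uz$ at $t=1$.
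\end{proof}

\subsection{Disentangling the spins}
\begin{proof}[Proof of Theorem~\ref{criterion}]
\emph{Step 1: fields from spins.} Take the barycentric subdivision of the unit cubical tiling of $\R^d$. Each vertex $v$ is the center of a face of some dimension $j(v)\in\{0,\dots,d\}$. The vertices of any simplex have distinct values of $j(v)$. Let $b_v$ be the piecewise linear hat function at $v$.

Place a $P$-spin at each vertex, so that there are $2^d$ spins per site of the blocked lattice. For a configuration $g=(g_v)$, define
\[
n_g(x)=\sum_vb_v(x/L)\,e_{g_v,j(v)}.
\]
This field takes values in the join of the first $d+1$ factors of $E$, and its Lipschitz constant is $O(1/L)$. It depends locally on $g$, is covariant under $(L\Z)^d$, and satisfies $n_{\gamma g}=\gamma n_g$.

Put $e_*=e_{1,d+2}$. For each $p\in P$, consider the triangle of fields
\begin{equation}\label{triangle}
\Delta_p(g)=\operatorname{conv}\{n_g,\ e_{p,d+1},\ e_*\},
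\end{equation}
whose last two vertices are constant fields. Its three vertices use disjoint sets of join factors, so all its members take values in $E$. Fix $L$ large enough that they are all slow.

\emph{Step 2: disentangling the fermions.} By Lemmas~\ref{local} and~\ref{gap}, $A(t,n_g)$ is controlled on the blocked lattice. From $J(t,\gamma n)=\phi(\gamma)\gamma J(t,n)\gamma^{-1}$ we get $A(t,n_{\gamma g})=\gamma A(t,n_g)\gamma^{-1}$. On a torus, the resulting dynamics acts, up to normalization, by
\begin{equation}\label{stage1}
\Omega_0\otimes\sum_g|g\rangle\longmapsto\Omega_1\otimes\sum_gz(n_g)|g\rangle.
\end{equation}

\emph{Step 3: a symmetric phase density.} For $p\in P$, form $J$, $A$ and $B$ as in Lemma~\ref{berry} from the path $n_u=(1-u)e_{p,d+1}+un_g$, now on the infinite lattice. Set
\[
\theta_{x,p}(g)=\frac14\int_0^1\!\!\int_0^1\tr_V\bigl(J[A,B]\bigr)_{xx}\,dt\,du,\qquad
\theta_x(g)=\frac1{|P|}\sum_{p\in P}\theta_{x,p}(g).
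\]
These functions are real. Their sums over blocks are controlled, by Lemma~\ref{local}. Replacing $(g,p)$ by $(\gamma g,\gamma p)$ conjugates $A$ and $B$ by $\gamma$ and replaces $J$ by $\phi(\gamma)\gamma J\gamma^{-1}$. Thus $\theta_{x,\gamma p}(\gamma g)=\phi(\gamma)\theta_{x,p}(g)$. Averaging over $p$ gives
\[
\theta_x(\gamma g)=\phi(\gamma)\theta_x(g).
\]

\emph{Step 4: cancelling the Berry phase.} Return to a torus. Let $w(n\to n')\in\R$ be the change of a continuous argument of $z$ along the segment from $n$ to $n'$. Periodization does not change diagonal entries except by adding the entries that wrap around the torus. Accordingly, on the torus we evaluate $\theta_{x,p}$ using the periodization of $J[A,B]$, and we denote the result by $\theta^M_{x,p}$; likewise for $\theta_x^M$. Lemma~\ref{berry} says that
\[
\sum_x\theta^M_{x,p}(g)=w(e_{p,d+1}\to n_g).
\]
The function $z$ is continuous on the simply connected triangle \eqref{triangle}. Therefore
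\[
w(e_{p,d+1}\to n_g)=w(e_{p,d+1}\to e_*)+w(e_*\to n_g).
\]
The first term on the right does not depend on $g$, and the second does not depend on $p$. Averaging over $p$, we obtain a real constant $\kappa$, independent of $g$, with
\[
\exp\Bigl(i\sum_x\theta^M_x(g)\Bigr)=e^{i\kappa}\,z(n_g)/z(e_*).
\]
So $\exp(-i\sum_x\theta^M_x(g))$ takes the right side of \eqref{stage1} to a multiple of $\Omega_1\otimes\sum_g|g\rangle$.

The difference between $\theta^M_x$ and $\theta_x$ involves only terms of radius at least $M$ in the controlled expansion. These terms obey the same symmetry law and the same exponential bounds, uniformly in $M$. The torus generators thus agree with the infinite-volume ones for $r<M/2$, which is all that the limit argument of Lemma~\ref{tori} uses. That argument gives $R_L\Xi_0\sim R_L\Xi_1$.
\end{proof}

\begin{remark}
The last join factor is used only in Step 4. Without it, the logarithms indexed by different $p$ can differ by multiples of $2\pi$ that depend on $g$. Their average then need not be a logarithm of the Berry phase. This matches the expectation in~\cite{YX14} that eight copies of the class DIII superconductor, which admit five masses, leave behind a nontrivial bosonic phase.
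\end{remark}

\section{The kernel of the free-to-interacting map}\label{s3}

The map $\FI^k_{\mathit{strong}}$ is Anderson dual to the twisted Atiyah--Bott--Shapiro map $\ABS_s\colon\mathit{MTH}(s)\to\Sigma^{-s}\KO$, or to its complex analogue. In this section we compute its kernel for every $k\ge0$.

\subsection{Restriction to a skeleton}
Let $a\colon\mathcal M\to\mathcal K$ be one of the Atiyah--Bott--Shapiro maps
\[
M\Spin\to\KO,\qquad M\Spin^c\to\mathit{KU},\qquad M\Spin^h\to\mathit{KSp}.
\]
We attach these to $\K=\R,\C,\HH$ respectively. The map $a$ factors through the connective cover $\mathcal K_{\ge0}$, and $\mathcal M\to\mathcal K_{\ge0}$ is the projection onto a summand after localizing at $2$. This is due to Anderson--Brown--Peterson and Stong in the first two cases~\cite{ABP67,Sto68}, and to Buchanan--McKean in the third~\cite[Theorem 1.1]{BM23}. Also, $M\Spin\to\mathit{ko}$ is an isomorphism on $\pi_j$ for $j\le7$ and is surjective for all $j$.

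\begin{lemma}\label{skeleton}
Let $Y$ be a connective CW spectrum of finite type, with $n$-skeleton $Y^{(n)}$.
\begin{enumerate}
\item The restriction $(I_\Z\mathcal K)^n(Y)\to(I_\Z\mathcal K)^n(Y^{(n)})$ is the natural map to $(I_\Z\mathcal K_{\ge0})^n(Y)$ followed by an injection.
\item The map $(I_\Z\mathcal K_{\ge0})^n(Y)\to(I_\Z\mathcal M)^n(Y)$ is split injective after localizing at $2$. For $\K=\R$ and $n\le8$ it is injective integrally.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\pi_{-1}\mathcal K=0$, the dual of $\mathcal K/\mathcal K_{\ge0}$ has homotopy only in positive degrees. The dual of $\mathcal K_{\ge0}$ has homotopy only in nonpositive degrees. Hence $I_\Z\mathcal K_{\ge0}\simeq\tau_{\le0}I_\Z\mathcal K$. For any spectrum $X$, counting dimensions of cells shows that
\[
(\tau_{\le0}X)^n(Y)\hookrightarrow(\tau_{\le0}X)^n(Y^{(n)})\cong X^n(Y^{(n)}).
\]
This proves (1). The first claim of (2) is dual to the splittings above. For the second, the cofiber $C$ of $M\Spin\to\mathit{ko}$ has $\pi_jC=0$ for $j\le8$, so $(I_\Z C)^n(Y)=0$ for $n\le8$.
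\end{proof}

\subsection{The chiral classes}
Let $\sigma$ be the tautological line bundle on $\RP^\infty$. Let $\RP^m_\epsilon$ be the stunted projective spectrum with one cell in each dimension from $\epsilon$ to $m$. In a chiral class,
\begin{equation}\label{chiralABS}
\mathit{MTH}(s)\simeq\mathcal M\wedge\Sigma^{-\epsilon}\RP^\infty_\epsilon,\qquad\ABS_s=a\cdot\lambda_\epsilon,
\end{equation}
for a class $\lambda_\epsilon\in\KO^0(\RP_\epsilon^\infty)$. Here $\lambda_1=1-\sigma$, and $\lambda_{-1}$ is the pullback of $1$ along $\RP^\infty_{-1}\to\RP^\infty_0=\Sigma^\infty\RP^\infty_+$.

For $\K=\R$ this is~\cite[\S10]{FH21}. For $\K=\C$ or $\HH$, the group $H(s)$ is the central product of the corresponding pin group with the unit sphere of $\K$. The Clifford module that defines $\ABS_s$~\cite[\S9.2.2]{FH21} is the one for $\K=\R$ tensored with $\K$. This replaces the spin orientation by $a$ and gives \eqref{chiralABS}.

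Suppose that $\Str^k\cong\Z$. Define a division algebra $\F$ by
\[
\F=\begin{cases}\R&\text{in a real class with }k+s\equiv2\pmod8,\\
\HH&\text{in a real class with }k+s\equiv6\pmod8,\\
\C&\text{in class AIII}.\end{cases}
\]
Then $\Str^k$ is identified with $K_\F^0(\pt)$, where $K_\F$ is the $K$-theory of $\F$-vector bundles.

Let $a_\F(m)$ be the least $\F$-dimension of a nonzero $\F$-vector space with $m$ anticommuting $\F$-linear complex structures. The classification of Clifford algebras gives
\begin{gather*}
a_\R(8j+4)=2^{4j+3},\qquad a_\HH(8j+4)=2^{4j+1},\\
a_\R(8j+8)=a_\HH(8j+8)=2^{4j+4},\qquad a_\C(2j)=2^j.
\end{gather*}
For these $m$, the group $\widetilde K^0_\F(\RP^m)$ is cyclic of order $a_\F(m)$, generated by $(1-\sigma)\otimes\F$~\cite{Ada62,Fuj67}. The entries of Table~\ref{tab} are
\begin{equation}\label{N}
N_s(k)=\begin{cases}a_\F(k+3)&\epsilon=1,\\2a_\F(k+1)&\epsilon=-1.\end{cases}
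\end{equation}

\begin{proposition}\label{strong}
If the class is chiral and $\Str^k\cong\Z$, then $\FI^k_{\mathit{strong}}$ has kernel $N_s(k)\Z$ and its image is a direct summand. In all other cases it is split injective.
\end{proposition}
\begin{proof}
In the first case, let $x$ generate $\Str^k$ and put $Y=\Sigma^{-\epsilon}\RP_\epsilon^\infty$. By \eqref{chiralABS}, $\FI^k_{\mathit{strong}}(x)$ is the image of $\lambda_\epsilon x\in(I_\Z\mathcal K)^{k+2}(Y)$ under $I_\Z a$. The restriction of $\lambda_\epsilon x$ to $Y^{(k+2)}$ lies in $K_\F^0(\RP_\epsilon^{k+2+\epsilon})$. We claim that this group is cyclic of order $N_s(k)$ and is generated by that restriction.

For $\epsilon=1$ this is the computation of $\widetilde K_\F^0(\RP^{k+3})$ just quoted. For $\epsilon=-1$, use the cofiber sequence
\[
S^{-1}\to\RP_{-1}^{k+1}\to\RP_0^{k+1}\to S^0.
\]
Its last map is the restriction of the transfer for the universal double cover, which pulls $1$ back to $1+\sigma$. Since $\pi_{-1}K_\F=0$, we get
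\[
K_\F^0(\RP_{-1}^{k+1})=K_\F^0(\RP^{k+1})/\langle(1+\sigma)\otimes\F\rangle.
\]
In this quotient $1-\sigma=2$. So the quotient is generated by $\F$ and has order $2a_\F(k+1)$, proving the claim.

By Lemma~\ref{skeleton}(1), $(I_\Z\mathcal K_{\ge0})^{k+2}(Y)$ is therefore cyclic of order $N_s(k)$, generated by the image of $\lambda_\epsilon x$. The group $(I_\Z\mathcal M)^{k+2}(Y)$ is a finite $2$-group because $Y[1/2]\simeq0$. Lemma~\ref{skeleton}(2) completes the first case.

For the other cases we use the natural exact sequence
\[
0\to\Ext(\Omega^{H(s)}_{k+1},\Z)\to\mho^{k+2}_{H(s)}\to\Hom(\Omega^{H(s)}_{k+2},\Z)\to0
\]
and Lemma~\ref{values}. If $\Str^k\cong\Z$ and the class is not chiral, the generator maps to $\pm\ABS_s\in\Hom(\Omega^{H(s)}_{k+2},\Z)$. This homomorphism is onto, so evaluation on a suitable bordism class gives a retraction.

If $\Str^k\cong\Z_2$, the generator maps to the character $\ABS_s$ of the torsion subgroup of $\Omega^{H(s)}_{k+1}$. This character is nonzero on an element of order two. Evaluation there gives a retraction from the torsion subgroup of $\mho^{k+2}_{H(s)}$, which is itself a summand.
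\end{proof}

\section{Results for the tenfold way}\label{s4}

\subsection{Proof of the main theorem}
\begin{proposition}\label{masses}
In a chiral class with $\Str^k\cong\Z$, we have $N_s(k)\Str^k\subset\Unst^k$.
\end{proposition}
\begin{proof}
A generator $x$ of $\Str^k$ can be represented by a pair of systems with a right $\F$-action that commutes with $G$ and with both systems. For $\F=\R$ there is nothing to show, and for $\F=\C$ we use the central subalgebra $\K=\C$. For $\F=\HH$, take a strong generator for the algebra $D_s\otimes\HH$, which is Morita equivalent to $D_{s+4}$. Forgetting the $\HH$-action is multiplication by a generator of $\KO^{-4}(\pt)$. In our degrees it is therefore the isomorphism $\KO^0(\pt)\to\KO^{-4}(\pt)$, up to Bott periodicity.

Next, there is a left $\F$-vector space $W$ of dimension $N=N_s(k)$ with anticommuting $\F$-linear isometries $\Gamma_0,\dots,\Gamma_{k+2}$ satisfying $\Gamma_j^2=-\epsilon$. For $\epsilon=1$ this is the definition \eqref{N}. For $\epsilon=-1$, take $k+1$ anticommuting complex structures $I_j$ on a space of dimension $N/2$, and use
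\[
\begin{pmatrix}0&I_j\\-I_j&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

Tensor the representing pair with $W$ over $\F$. This gives a pair $(\Xi_0,\Xi_1)$ of class $Nx$, and the $\Gamma_j$ commute with $\Xi_0$, $\Xi_1$ and $G$. Take $P=\phi(G)=\{\pm1\}$, and identify $E$ with the $\ell^1$ unit sphere in $\R^{k+3}$. Put $\Gamma(e)=\sum_je_j\Gamma_j$ and
\begin{equation}\label{explicit}
\Xi(t,e)=(1-t)\Xi_0+t\Xi_1+t(1-t)\,T\,\Gamma(e).
\end{equation}
The operator $T\Gamma(e)$ is skew and has square $-|e|^2$. It anticommutes with $\Xi_0$ and $\Xi_1$, since $T$ does. Thus
\[
-\Xi(t,e)^2=-\bigl((1-t)\Xi_0+t\Xi_1\bigr)^2+t^2(1-t)^2|e|^2,
\]
and $\Xi(t,e)$ is invertible for all $t\in[0,1]$. Moreover $T\Gamma(e)$ commutes with $G$ and is odd in $e$, so \eqref{family} holds.

Theorem~\ref{criterion} gives $R_L(Nx)\in\Unst^k$ for large $L$. Taking $L$ odd, Lemma~\ref{block} gives $R_L(Nx)=Nx$.
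\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from \eqref{binomial} and Proposition~\ref{strong}. It shows that the kernel is the sum of the subgroups $\iota_I(N_s(|I|)\Str^{|I|})$ for $|I|$ in Table~\ref{tab}. Each of these lies in $\Unst^d$, by Propositions~\ref{masses} and~\ref{subgroup}. By Proposition~\ref{subgroup} again, \emph{every} pair representing a class in the kernel satisfies $\Xi_0\sim\Xi_1$.
\end{proof}

Although Theorem~\ref{criterion} concerns blocked systems, no translation symmetry is lost. Lemma~\ref{block} says that a system with $L^k$ sites inside each unit cell represents the same strong class as the original. The extra sites are supplied by the ancillas.

\begin{corollary}[Dimension three]
For $d=3$, the following subgroups of free phases are trivialized by interactions:
\[
\begin{array}{ccccc}
\toprule
\mathrm{BDI}&\mathrm{DIII}&\mathrm{CII}&\mathrm{CI}&\mathrm{AIII}\\
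\midrule
(8\Z)^3&16\Z&(2\Z)^3&4\Z&8\Z\oplus(4\Z)^3\\
\bottomrule
\end{array}
\]
The groups with exponent $3$ are stacks of chains, and the others consist of strong phases.
\end{corollary}

\begin{litnote}
These are the kernels found in~\cite[\S3]{Weak}. The chain reduction in class BDI is due to~\cite{FK10}. The three strong reductions were derived by physical arguments in~\cite{FCV13,WS14,Kit15}.
\end{litnote}

\begin{remark}
In Theorem~\ref{main} the ancillas can be taken to be purely fermionic. Choose a nonzero atomic system $\Theta$. Let $\Omega$ and $\Omega'$ be the one-site ground vectors of $\Theta\oplus\Theta$ and of its negative. The operator $w=|\Omega'\rangle\langle\Omega|$ is even, and $\ker\phi$ acts on it by a character. That character is real because $T$ is central and antilinear, and so it is trivial. After multiplying $w$ by a phase, $T$ sends $w$ to $-w$. Then $w+w^*$ acts as an Ising spin on the span of $\Omega$ and $\Omega'$, with $\Omega=|+\rangle$. Substitute these operators for the spins in the multilinear expansion of each local term. This preserves its symmetry, its norm bound and its action on that span.
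\end{remark}

\subsection{Finite unitary symmetries}
Let $G=P\times\Z_2^F$, with $P$ finite and $\phi$ trivial. Then $\Free^d=\KR_P^{-2}(\bT^d)\cong\KO_P^{d-2}(\mathbf T^d)$. The Borel construction, followed by the class D map of~\cite{FH21}, defines
\[
\FI_P\colon\KO_P^{d-2}(\mathbf T^d)\to\KO^{d-2}(\mathbf T^d\times BP)\to\mho_\Spin^{d+2}(\mathbf T^d\times BP).
\]

\begin{theorem}\label{finite}
If $d\le6$, or if $P$ is a $2$-group and $d$ is arbitrary, then $\ker\FI_P\subset\Unst^d$.
\end{theorem}
\begin{proof}
The stable splitting of $\mathbf T^d$ gives the analogue of \eqref{binomial}. So it suffices to treat an element $x$ of the kernel in $\Str^k=\KO_P^{k-2}(\pt)$, with $k\le d$. Let $E=P^{*(k+3)}$. The quotient $E/P$ has dimension $k+2$, so its classifying map factors up to homotopy through the $(k+2)$-skeleton of $BP$.

If $k\le6$, Lemma~\ref{skeleton} shows that $x$ vanishes in $\KO^{k-2}(E/P)=\KO_P^{k-2}(E)$. In general it shows that an odd multiple of $x$ vanishes there. If $P$ is a $2$-group, then $\KO^*(E/P)$ has no odd torsion: the transfer embeds its odd torsion in $\KO^*(E)$, and $E$ is homotopy equivalent to a wedge of spheres. So in both cases $x$ vanishes in $\KR_P^{-2}(E\times\bT^k)$.

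This last group is the Karoubi group of equivariant families over $E$. If $x=[\Xi_0,\Xi_1]$, there is thus an equivariant family $\Xi'(e)$ such that $\Xi_0\oplus\Xi'(e)$ and $\Xi_1\oplus\Xi'(e)$ are equivariantly homotopic. Applying \eqref{inverse} for each $e$, we may take $\Xi'$ to be constant and atomic. Now apply Theorem~\ref{criterion} and Lemma~\ref{block}.
\end{proof}

\begin{example}
For $P=\Z_2$ and $d=2$, the class $1-\sigma\in\KO_P^0(\pt)$ is a $p+ip$ layer together with a $p-ip$ layer that is odd under $P$. Its restriction to $\RP^4$ has order $8$, so eight copies lie in $\ker\FI_P$ by Lemma~\ref{skeleton}. They are therefore trivial on the lattice, as was argued from the edge theory in~\cite{RZ12,Qi13}.
\end{example}

\subsection{What remains open}\label{open}
The ansatz of~\cite{Weak} predicts the equality $\Unst^d=\ker\FI_{\mathit{weak}}$, and we have proved one inclusion. The other requires invariants of interacting lattice states. Such invariants are available in one dimension~\cite{FK11,BO21} and partly in two~\cite{Sop24}, and Kubota~\cite{Kub25} has built a homotopical framework for them. They do not settle the general case. For example, we prove that sixteen copies of the three-dimensional class DIII superconductor are trivial, but not that eight copies are nontrivial. We also do not construct lattice models for the cokernel.

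\appendix
\section{Values of the twisted ABS maps}\label{app}

\begin{lemma}\label{values}
Consider $\ABS_s\colon\Omega_n^{H(s)}\to\KO_{n+s}$ and its complex analogue.
\begin{enumerate}
\item If the class is not chiral, $n\ge2$, and the target is $\Z$, then $\ABS_s$ is onto.
\item If $n\ge1$ and the target is $\Z_2$, then some element of order two has nonzero image.
\end{enumerate}
\end{lemma}
\begin{proof}
In class A use powers of $\mathbb{CP}^1$, which have Todd genus one. In class AIII there is nothing to prove.

In the real classes, $\ABS_s$ is a map of $M\Spin$-modules. The map $\Omega_*^\Spin\to\mathit{ko}_*$ is onto, and the nonbounding circle has order two. By taking products, we reduce to the following assertions.
\begin{enumerate}
\item[(a)] $\ABS_s$ is onto for $(s,n)=(0,0)$, $(-2,2)$, $(2,2)$, $(4,4)$ and $(2,6)$.
\item[(b)] An element of order two has nonzero image for $(s,n)=(1,0)$, $(-1,2)$, $(-3,4)$ and $(3,6)$.
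\end{enumerate}
The cases with $n\le4$ are contained in the computations of~\cite[\S9.3]{FH21}. It remains to treat the two cases with $n=6$.

For $s=1,2,3$ we have $\Omega_n^{H(s)}=\widetilde\Omega^\Spin_{n+s}(M\mathrm O(s))$. The map $\ABS_s$ is the spin index twisted by the exterior algebra class $\lambda_s\in\widetilde{\KO}{}^0(M\mathrm O(s))$; see~\cite[\S10]{FH21} or~\cite{DKS26}.

For $(s,n)=(2,6)$, let $Q\to\HP^2$ be the rank three adjoint bundle of the tautological quaternionic line bundle. For a suitable generator $u\in H^4(\HP^2;\Z)$ we have $p_1(\HP^2)=2u$ and $p_1(Q)=4u$. Hence
\[
\int_{\HP^2}\widehat{\mathcal A}(\HP^2)\,\bigl(\operatorname{ch}(Q\otimes\C)-3\bigr)=\frac{16}{12}-\frac8{24}=1.
\]
The projective bundle $\pi\colon\mathbb P(Q)\to\HP^2$ has fiber $\RP^2$, of Euler characteristic one. The composite of $\pi$ with its Becker--Gottlieb transfer~\cite{BG75} is therefore the identity on homology, and so is a stable equivalence. Thus $\pi$ is onto in spin bordism.

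Choose a closed spin $8$-manifold $X\to\mathbb P(Q)$ whose image is the class of the identity map of $\HP^2$. On $\mathbb P(Q)$ we have $\pi^*Q\cong\xi\oplus\det\xi$ for a plane bundle $\xi$. The zero section of $\xi$ gives a map $X\to M\mathrm O(2)$. It pulls $\lambda_2$ back to $1-\xi+\det\xi$, which has the same Chern character as $3-\pi^*Q$. The resulting element of $\Omega_6^{H(2)}$ has index $-1$, proving (a).

For $(s,n)=(3,6)$, push this element forward along $\Sigma M\mathrm O(2)\to M\mathrm O(3)$. The classes $\lambda$ are multiplicative, and $\lambda_1$ restricts on the bottom cell to the generator $\eta\in\KO_1$. So $\lambda_3$ pulls back to $\eta\lambda_2$, and the new element has nonzero image in $\KO_9$. Reflection in the added trivial line shows that $\Sigma M\mathrm O(2)\to M\mathrm O(3)$ is stably homotopic to its negative. Hence the element has order two.
\end{proof}

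\end{document}
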